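\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\overline{\Delta}}

\title[Zero-free hypercyclic functions]{Zero-free hypercyclic functions and hypercyclic groups for convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convolution operator $\Phi(D)$ on the space of entire functions is known to have zero-free hypercyclic functions, and multiplicative groups of them, when $\Phi$ is non-constant and of subexponential type. We find the exact extent to which this growth restriction can be relaxed. If $\Phi$ is not a multiple of an exponential, subexponential growth along a single ray suffices. This covers $\cos(D)$, $De^D$ and $e^D-I$. In contrast, each compact convex set having the origin in its interior is the conjugate indicator diagram of a symbol whose hypercyclic functions all take every complex value infinitely often. An explicit operator with the latter property is $\sum_{k\ge1}D^{k^2}/(k^2)!$.
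\end{abstract}

\maketitle

\section{Introduction}

Let $H(\C)$ be the algebra of entire functions with the topology of locally uniform convergence. For an operator $T$ on $H(\C)$ we are interested in the multiplicative structure of the set
\[
HC(T)=\{f\in H(\C):\ \{T^nf:\ n\ge0\}\text{ is dense in }H(\C)\}
\]
of its hypercyclic functions. The basic examples are the convolution operators $\Phi(D)$, where $Df=f'$ and the symbol $\Phi$ is an entire function of exponential type. By a theorem of Godefroy and Shapiro \cite{GS}, $HC(\Phi(D))$ is residual whenever $\Phi$ is non-constant.

Much is known about subalgebras of $HC(T)\cup\{0\}$, called hypercyclic algebras. Translations have none \cite{ACPS}, whereas $D$ has one \cite{BM,Sh}. B\`es, Conejero and Papathanasiou \cite{BCP} used exponential eigenfunctions to treat many transcendental symbols. Bayart \cite{Ba} showed that when $|\Phi(0)|<1$ a hypercyclic algebra exists unless $\Phi$ is a multiple of an exponential; see also \cite{BEP}.

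Less is known once division is allowed. The units of $H(\C)$ form the group $H(\C)^\times$ of zero-free entire functions. We call a non-trivial subgroup of $H(\C)^\times$ a \emph{hypercyclic group} for $T$ if all its elements other than $1$ are hypercyclic. By Hurwitz's theorem, a multiple of a translation does not even have a zero-free hypercyclic function. Herzog \cite{He} found such a function for $D$ (see \cite{BBC} for growth estimates), and Bernal-Gonz\'alez \cite{Be} extended this to symbols of subexponential type, that is, of exponential type zero. Groups were later obtained for the same symbols.

\begin{theorem}\label{T:known}
{\bf (Bernal-Gonz\'alez \cite{Be}; Bernal-Gonz\'alez, Conejero, Costakis, Seoane-Sep\'ulveda \cite{BCCS})}
If $\Phi$ is non-constant and of subexponential type, then $HC(\Phi(D))\cap H(\C)^\times$ is residual in $H(\C)^\times$, and $\Phi(D)$ supports an infinitely generated hypercyclic group.
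\end{theorem}

These operators are local: the values of $\Phi(D)^nf$ on a disc are controlled by those of $f$ on a slightly larger disc. For a symbol of positive type they involve the values of $f$ at a distance proportional to $n$. We know of no existence result in that case, and we address the question that Theorem~\ref{T:known} leaves open.

\begin{question}\label{Q:1}
\emph{Let $\Phi$ be of exponential type and not a multiple of an exponential. Must $\Phi(D)$ have a zero-free hypercyclic function, or a hypercyclic group? If not, which restrictions on the growth of $\Phi$ guarantee that it does?}
\end{question}

For a compact convex set $K\subset\C$ put $H_K(\xi)=\max_{w\in K}\Re(w\xi)$. The growth of $\Phi$ is recorded by its \emph{conjugate indicator diagram} $K_\Phi$, the compact convex set determined by
\[
H_{K_\Phi}(e^{i\theta})=\limsup_{r\to\infty}\frac{\log|\Phi(re^{i\theta})|}{r}\qquad(\theta\in\R);
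\]
see \cite[Ch.~5]{Bo}. Thus Theorem~\ref{T:known} concerns the case $K_\Phi=\{0\}$. Our main result answers the first part of Question~\ref{Q:1} negatively and settles the second part in terms of the diagram.

\begin{theorem}\label{T:main}
For a non-empty compact convex set $K\subset\C$ the following are equivalent.
\begin{enumerate}
\item[(a)] The origin is not an interior point of $K$.
\item[(b)] $\Phi(D)$ has a zero-free hypercyclic function whenever $K_\Phi=K$ and $\Phi$ is not a multiple of an exponential.
\item[(c)] $\Phi(D)$ supports a hypercyclic group for each such $\Phi$.
\end{enumerate}
\end{theorem}

Condition (a) says that $\Phi$ grows subexponentially along at least one ray. In Section~\ref{S:pos} we prove its sufficiency in the following form.

\begin{theorem}\label{T:pos}
Let $\Phi$ be of exponential type and not a multiple of an exponential, and suppose that $0\notin\inte K_\Phi$. Then $HC(\Phi(D))\cap H(\C)^\times$ is residual in $H(\C)^\times$. Moreover, $\Phi(D)$ supports a hypercyclic group that is dense in $H(\C)^\times$ and free abelian of infinite rank.
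\end{theorem}

Necessity comes from a result on value distribution, proved in Section~\ref{S:neg}. By a \emph{regular weight} we mean a convex $C^3$ function $W:\C\to\R$ with bounded gradient such that, as $\xi\to\infty$, we have $W(\xi)\to+\infty$ and the partial derivatives of $W$ of order $j=2,3$ are $O(|\xi|^{1-j+\epsilon})$ for every $\epsilon>0$.

\begin{theorem}\label{T:neg}
Let $\Phi$ be entire, and suppose that for some regular weight $W$ and some $0<\delta<1$
\begin{equation}\label{eq:reg}
\max_{|\zeta-\xi|\le1}\log|\Phi(\zeta)|=W(\xi)+O(|\xi|^{1-\delta})\qquad(\xi\to\infty).
\end{equation}
Then every hypercyclic function for $\Phi(D)$ takes every complex value infinitely often.
\end{theorem}

Such symbols exist for every diagram with the origin in its interior (Proposition~\ref{P:exist}). They include $\sum_{k\ge1}\xi^{k^2}/(k^2)!$, whose operator supports a hypercyclic algebra but no hypercyclic group (Example~\ref{E:squares}). When $0\in\inte K_\Phi$ the diagram alone does not decide the matter for an individual symbol; see Remark~\ref{R:generic}.

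We write $\Delta(a,r)$ and $\cD(a,r)$ for open and closed discs, and $\|f\|_R=\max_{|z|\le R}|f(z)|$. The letters $C,c$ denote positive constants that may change from line to line. General background on hypercyclicity can be found in \cite{BM,GP}.

\section{Proof of Theorem~\ref{T:pos} and its consequences}\label{S:pos}

Let $T=\Phi(D)$ and $K=K_\Phi$. As in \cite{GS}, we use that $Te^{\lambda z}=\Phi(\lambda)e^{\lambda z}$, and that the exponential sums with frequencies in a given disc are dense in $H(\C)$. We also use P\'olya's representation \cite[Ch.~5]{Bo}. The Borel transform $\mathcal B_n$ of $\Phi^n$ is holomorphic off $nK$, and
\begin{equation}\label{eq:polya}
T^nf(z)=\frac1{2\pi i}\int_{\partial(nK+\cD(0,1))}f(z+w)\,\mathcal B_n(w)\,dw .
\end{equation}
This formula defines $T^nf(z)$ as soon as $f$ is holomorphic near $z+nK+\cD(0,1)$. It shows that zeros need only be avoided on the convex set
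\[
X_n=X_n(R):=n\conv(K\cup\{0\})+\cD(0,R+1).
\]

\begin{lemma}\label{L:red}
Suppose that for each $g_0\in H(\C)$, each exponential sum $B$ and all $R,\epsilon>0$ there are $n\in\N$ and a function $f$, holomorphic and zero-free near $X_n$, with
\[
\|f-e^{g_0}\|_R<\epsilon\qquad\text{and}\qquad\|T^nf-B\|_R<\epsilon .
\]
Then the conclusions of Theorem~\ref{T:pos} hold.
\end{lemma}

\begin{proof}
For small $\epsilon$, such an $f$ has a holomorphic logarithm near $X_n$ that is close to $g_0$ on $\cD(0,R)$. By Runge's theorem this logarithm is a uniform limit on $X_n$ of polynomials $g_k$, and $\|T^ne^{g_k}-T^nf\|_R\to0$ by \eqref{eq:polya}. So for each non-empty open $V\subset H(\C)$ the open set $\bigcup_n\{g: T^ne^g\in V\}$ is dense. By Baire's theorem
\[
\mathcal L=\{g\in H(\C):\ e^g\in HC(T)\}
\]
is a dense $G_\delta$ set. Hence the relative $G_\delta$ set $HC(T)\cap H(\C)^\times$ is dense in $H(\C)^\times$.

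The passage to a group is a variant of the argument in \cite{BCCS}. For each non-zero, finitely supported sequence $(k_j)$ of integers, the map $(g_j)\mapsto\sum k_jg_j$ from $H(\C)^\N$ to $H(\C)$ is continuous and open, so the preimage of $\mathcal L$ is residual. The sequences with dense range also form a residual set. Choose $(g_j)$ in the intersection of these countably many sets. Every non-trivial product $\prod(e^{g_j})^{k_j}$ is then hypercyclic, and in particular differs from $1$. Thus the $e^{g_j}$ freely generate a dense abelian group as required.
\end{proof}

The next lemma solves $T^nh=e^{sz}$ with very small error, using only frequencies near a point of our choice.

\begin{lemma}\label{L:corr}
Let $s,\lambda\in\C$ and $\eta>0$, and suppose that $\mu:=\min_{|\zeta-\lambda|=\eta}|\Phi(\zeta)|>0$. There are entire functions $h_n$ such that, uniformly in $z\in\C$,
\[
|h_n(z)|\le e^{o(n)}\mu^{-n}|e^{\lambda z}|\,e^{\eta|z|},
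\]
and such that $\Lambda^n\|T^nh_n-e^{sz}\|_R\to0$ for all $\Lambda,R>0$.
\end{lemma}

\begin{proof}
For $n\ge2$ let $d=\lfloor n/\sqrt{\log n}\rfloor$ and
\[
h_n(z)=\frac1{2\pi i}\int_{|\zeta-\lambda|=\eta}\frac{e^{\zeta z}}{\Phi(\zeta)^n}\sum_{j=0}^d\frac{(s-\lambda)^j}{(\zeta-\lambda)^{j+1}}\,d\zeta .
\]
The bound on $h_n$ holds because $d=o(n)$. Also $T^nh_n(z)=e^{\lambda z}\sum_{j\le d}(s-\lambda)^jz^j/j!$, so $\|T^nh_n-e^{sz}\|_R\le C^d/d!$. This suffices, since $(d\log d)/n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pos}]
For $|\nu|=1$ the map $f(z)\mapsto f(\nu z)$ conjugates $\Phi(\nu D)$ to $\Phi(D)$, see \cite[Lemma~5]{BCP}. Multiplication by $e^{\lambda z}$ conjugates $\Phi(D+\lambda)$ to $\Phi(D)$, and this change of symbol leaves $K$ unchanged. Neither conjugation affects whether the set $\mathcal L$ above is a dense $G_\delta$, and that is all we need. As $\Phi$ has a zero by Hadamard's theorem, we may assume that
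\[
\Phi(0)=0\qquad\text{and}\qquad K\subset\{w:\ \Re w\le0\}.
\]
Fix $g_0,B,R,\epsilon$ as in Lemma~\ref{L:red}. Let $\Pi=\{\Re z<R+2\}$ and pick $\sigma>0$ so that
\[
X_n\subset\Pi\cap\cD(0,\sigma(n-1))\qquad(n\ge2).
\]
If $0<\alpha<\pi/R$, then $e^{\alpha z}$ is univalent on a disc containing $\cD(0,R)$. By Runge's theorem, every entire function is then a uniform limit on $\cD(0,R)$ of polynomials in $e^{\alpha z}$. Such polynomials are bounded on $\Pi$. We distinguish two cases according to the value of
\[
S:=\sup_{t\ge0}|\Phi(t)|\in(0,\infty].
\]

\emph{Case 1: $S>1$.} The set $\{t\ge0:|\Phi(t)|=S\}$ omits $0$. It is at most countable, since $|\Phi|^2$ is real analytic and non-constant on $\R$. Choose $\alpha\in(0,\pi/R)$ so that no integer multiple of $\alpha$ lies in this set. Let $b$ be a polynomial in $e^{\alpha z}$ with $\|e^b-e^{g_0}\|_R<\epsilon/2$. Since $b$ is bounded on $\Pi$, for large $J$ the exponential sum $F=\sum_{j\le J}b^j/j!$ satisfies
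\[
\inf_\Pi|F|>0\qquad\text{and}\qquad\|F-e^{g_0}\|_R<\epsilon/2 .
\]
Its frequencies are non-negative integer multiples of $\alpha$. So there is $\Lambda\in[1,S)$ such that
\[
B-T^nF=\sum_kc_{k,n}e^{s_kz},\qquad|c_{k,n}|\le C\Lambda^n,
\]
where the finitely many $s_k$ do not depend on $n$.

Pick $\lambda>0$ with $|\Phi(\lambda)|>\Lambda$, and then $\eta>0$ so small that $|\Phi|>\Lambda e^{\eta\sigma}$ on $\cD(\lambda,\eta)$. Apply Lemma~\ref{L:corr} to each $s_k$, and let $h_n$ be the combination of the resulting functions with coefficients $c_{k,n}$. Then $\|T^n(F+h_n)-B\|_R\to0$. Since $e^{\lambda z}$ is bounded on $\Pi$, we also have $\max_{X_n}|h_n|\to0$. For large $n$ the function $f=F+h_n$ meets the requirements of Lemma~\ref{L:red}.

\emph{Case 2: $S\le1$.} Choose a closed disc $\Gamma$ on which $|\Phi|\ge e^2$. Put $\ell=\max_{\zeta\in\Gamma}|\zeta|$ and $L=\ell(1+e^{\sigma\ell})$. With $m=n-1$, let
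\[
G_n(z)=\Bigl(1-\frac{Lz}m\Bigr)^m .
\]
Then $T^nG_n=0$ because $\Phi(0)=0$, and $G_n\to e^{-Lz}$ in $H(\C)$. For large $n$ we have $|G_n|\ge G_n(R+2)\ge c$ on $\Pi$. If $z\in X_n$ and $|z|\ge m/\ell$, then $|G_n(z)|\ge e^{\sigma\ell m}\ge e^{\ell|z|}$. If $|z|\le m/\ell$, then $e^{\ell|z|}\le e^m$. Therefore
\begin{equation}\label{eq:dom}
|\Phi(\zeta)^{-n}e^{\zeta z}|\le Ce^{-n}|G_n(z)|\qquad(\zeta\in\Gamma,\ z\in X_n).
\end{equation}

Take an exponential sum $b$ with non-negative frequencies that is so close to $e^{-Lz}(g_0+Lz)$ on $\cD(0,R)$ that $\|e^{-Lz}\exp(be^{Lz})-e^{g_0}\|_R<\epsilon/2$. On $\Pi$ define
\[
F_n=G_n\exp(b/G_n)=G_n+\sum_{j\ge1}\frac{b^j}{j!\,G_n^{\,j-1}} .
\]
For large $n$ we have $\|F_n-e^{g_0}\|_R<\epsilon/2$, and $|F_n|\ge c|G_n|$ on $\Pi$.

We claim that $(T^nF_n)$ is uniformly bounded on $\Delta(0,R+1)$. Consider the Banach algebra $\mathcal A$ of functions $\int_{[0,\infty)}e^{tz}d\mu(t)$ on $\Pi$, normed by $\int e^{t(R+2)}d|\mu|(t)$. It contains $b$. The formula
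\[
\frac1{G_n(z)}=\frac{(m/L)^m}{(m-1)!}\int_0^\infty e^{tz}\,t^{m-1}e^{-mt/L}\,dt
\]
shows that $1/G_n$ belongs to $\mathcal A$ and has norm $1/G_n(R+2)\le C$. Hence $(F_n-G_n)$ is bounded in $\mathcal A$. Write $F_n-G_n=\int e^{tz}d\mu_n(t)$. By \eqref{eq:polya} and Fubini's theorem,
\[
T^nF_n(z)=\int_{[0,\infty)}\Phi(t)^ne^{tz}\,d\mu_n(t)\qquad(|z|<R+1),
\]
and the claim follows from $S\le1$.

By Montel's theorem a subsequence of $(T^nF_n)$ converges uniformly on $\cD(0,R)$ to a function $E$ holomorphic on $\Delta(0,R+1)$. Choose an exponential sum $\sum b_ke^{\zeta_kz}$, with all $\zeta_k\in\Gamma$, that is within $\epsilon/2$ of $B-E$ on $\cD(0,R)$. Set
\[
f=F_n+\sum_kb_k\Phi(\zeta_k)^{-n}e^{\zeta_kz}.
\]
For large $n$ in the subsequence, $f$ is zero-free on $X_n$ by \eqref{eq:dom}, and it satisfies both inequalities of Lemma~\ref{L:red}.
\end{proof}

\subsection{Some consequences of Theorem~\ref{T:pos}}

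A segment has empty interior, so we obtain a characterization for the operators that act along a line.

\begin{corollary}\label{C:line}
Let $\Phi\ne0$ be of exponential type. Suppose that $K_\Phi$ is contained in a line, or that $\Phi$ has at most polynomial growth on some ray from the origin. Then $\Phi(D)$ supports a hypercyclic group if and only if $\Phi$ has a zero.
\end{corollary}

\begin{proof}
In both cases $0\notin\inte K_\Phi$, so Theorem~\ref{T:pos} applies if $\Phi$ has a zero. Otherwise $\Phi(D)$ is a multiple of a translation. By Hurwitz's theorem the orbit of a zero-free function then cannot accumulate at the function $z$.
\end{proof}

\begin{example}
The operators $\cos(D)$, $\sin(D)$, $De^D$ and $e^D-aI$ $(a\ne0)$ support dense hypercyclic groups. More generally, so does each differential-difference operator
\[
f\mapsto\sum_{j=1}^k\bigl(P_j(D)f\bigr)(\cdot+a_j),
\]
with polynomials $P_j$ and collinear points $a_j$, that is not a multiple of a translation. In particular, each of these operators admits a zero-free $f$ such that $f^k$ is hypercyclic for every non-zero integer $k$.
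\end{example}

\section{Convolution operators without zero-free hypercyclic functions}\label{S:neg}

For a real function $\gamma$ on $\C$ we write $\nabla\gamma=2\,\partial\gamma/\partial\xi$, so that $d\gamma=\Re(\nabla\gamma\,d\xi)$. Its Legendre transform is
\[
\gamma^*(v)=\sup_{\xi\in\C}\bigl(\Re(v\xi)-\gamma(\xi)\bigr)\in(-\infty,+\infty].
\]
If $\gamma$ is convex and differentiable, the supremum is attained at $\xi$ exactly when $v=\nabla\gamma(\xi)$. This in turn holds exactly when $\xi$ is a subgradient of $\gamma^*$ at $v$.

\subsection{Proof of Theorem~\ref{T:neg}}

A function that takes the value $a$ only finitely often has the form $a+Pe^g$, with $P$ a polynomial and $g$ entire. We first dispose of polynomial exponents.

\begin{lemma}\label{L:poly}
If $P$ and $g$ are polynomials and $a\in\C$, then $a+Pe^g$ is not hypercyclic for any convolution operator $T=\Phi(D)$.
\end{lemma}

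\begin{proof}
Suppose it is. Then $\Phi$ is non-constant. Since $D$ is onto and commutes with $T$, the derivative $f=P_1e^g$ is hypercyclic too. It satisfies $P_1f'-(P_1'+P_1g')f=0$. Write this equation as $\sum_{j=0}^mz^jL_j(D)f=0$, with polynomials $L_j$ and $L_m\ne0$. Apply $T^{n+m}$ and use the identity
\[
\Psi(D)(z^jF)=\sum_{i=0}^j\binom ji z^{j-i}\,\Psi^{(i)}(D)F .
\]
For $i\le m$, the function $(\Phi^{n+m})^{(i)}$ equals $\Phi^n$ times a polynomial in $n$ of degree at most $i$ whose coefficients are entire functions of exponential type. For $i=m$ the coefficient of $n^m$ is $(\Phi')^m$. Hence
\[
\Bigl(\Phi'(D)^mL_m(D)+\sum_{i=1}^mn^{-i}A_i\Bigr)T^nf=0
\]
for some continuous operators $A_i$ independent of $n$. So every limit point of $(T^nf)$ lies in the kernel of the non-zero operator $\Phi'(D)^mL_m(D)$, a contradiction.
\end{proof}

The next estimate comes from the one-variable case of the weighted integral formulas of Berndtsson and Andersson \cite{BA}. We include the proof.

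\begin{lemma}\label{L:op}
Let $\gamma$ be a convex $C^2$ function on $\C$ with bounded gradient and with second derivatives bounded by $\Lambda\ge1$. Let $0<r\le1$, and let $\Theta$ be entire with $|\Theta(\xi)|\le e^{\gamma(\xi)+r|\xi|}$. Then, with an absolute constant $C$,
\[
|\Theta(D)G(0)|\le C\Lambda r^{-2}\sup_{v\in\C,\ |h|\le2r}|G(v+h)|\,e^{-\gamma^*(v)}\qquad(G\in H(\C)).
\]
\end{lemma}

\begin{proof}
Let $\omega(\xi)=\nabla\gamma(\xi)+2r\bar\xi(1+|\xi|^2)^{-1/2}$. Then $\omega$ is bounded, $|\bar\partial\omega|\le C\Lambda$, and
\[
|\Theta(\xi)e^{-\xi\omega(\xi)}|\le e^{2}\,e^{-\gamma^*(\nabla\gamma(\xi))}\,e^{-r|\xi|}.
\]
The right side decays exponentially because $\gamma^*\ge-\gamma(0)$. Apply the Cauchy--Pompeiu formula at a point $\zeta$ to the function $\xi\mapsto\Theta(\xi)e^{(\zeta-\xi)\omega(\xi)}$. With $dA$ denoting area measure, it gives
\[
\Theta(D)G(0)=\frac1\pi\int_\C G(\omega(\xi))\,\Theta(\xi)e^{-\xi\omega(\xi)}\,\bar\partial\omega(\xi)\,dA(\xi)
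\]
for $G(z)=e^{\zeta z}$. By density the same identity holds for every entire $G$, and the estimate follows.
\end{proof}

The core of the proof is the following proposition. In the spirit of the Wiman--Valiron method \cite{Ha}, we examine $e^g$ near a point where a weighted modulus is maximal. There it resembles either an exponential or a Gaussian, and we exclude each alternative.

\begin{proposition}\label{P:core}
Let $\Phi$ be as in Theorem~\ref{T:neg} and $T=\Phi(D)$. Let $f=Pe^g$, where $P$ is a polynomial with $P(0)\ne0$ and $g$ is a transcendental entire function. Then $\|T^nf\|_2^{1/n}\to\infty$.
\end{proposition}

\begin{proof}
Suppose that $\|T^nf\|_2\le C^n$ for infinitely many $n$, and let $n$ tend to infinity through these values. Constants are independent of $n$, and all assertions are made for large $n$.

\medskip
\emph{Step 1. An extremal point.} Let $u=\Re g$ and $\psi=(nW)^*$. A regular weight satisfies $c|\xi|-C\le W(\xi)\le C|\xi|+C$. So the convex, lower semicontinuous function $\psi$ satisfies
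\begin{equation}\label{eq:psi}
\psi\ge-Cn\ \text{ on }\C,\qquad\psi\le Cn\ \text{ on }\cD(0,cn),\qquad\psi=+\infty\ \text{ off }\cD(0,Cn).
\end{equation}
The function
\[
U(z)=\max_w\bigl(u(z+w)-\psi(w)\bigr)
\]
is continuous and subharmonic, and $U(0)\ge\max_{|w|\le cn}u(w)-Cn$. Since $g$ is transcendental, the Borel--Carath\'eodory inequality shows that $U(0)$ grows faster than every power of $n$.

Put $\chi(t)=1/((t-1)(2-t))$. Let $\lambda$ be the maximum of $U(z)e^{-\chi(|z|)}$ on the annulus $1<|z|<2$, attained at $z_0$, say. Then $\lambda\ge e^{-4}\max_{|z|=3/2}U\ge e^{-4}U(0)$. Choose $p$ with $U(z_0)=u(z_0+p)-\psi(p)$, and set
\[
M=U(z_0),\qquad t=|z_0|,\qquad w_0=z_0+p,\qquad\xi_0=g'(w_0),\qquad\rho=|\xi_0| .
\]
As $M\ge\lambda$, we have
\[
n=M^{o(1)} .
\]
Here and below $o(1)$ refers to $n\to\infty$ and is uniform in all other variables. Note that $|p|\le Cn$. Also $u(w_0)\ge M-Cn$, so $w_0\to\infty$.

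Let $E(z)=\lambda e^{\chi(|z|)}$. Then
\begin{equation}\label{eq:touch}
u(z+w)-\psi(w)\le E(z)\qquad(1<|z|<2,\ w\in\C),
\end{equation}
with equality at $(z,w)=(z_0,p)$. Varying $z$ gives $\xi_0=\nabla E(z_0)$. Varying $w$ and using the convexity of $\psi$, we see that $\xi_0$ is a subgradient of $\psi$ at $p$. Thus
\begin{equation}\label{eq:dual}
p=n\nabla W(\xi_0),\qquad\psi(p)=\Re(p\xi_0)-nW(\xi_0).
\end{equation}
Put $\eta=(\log M)^{-3}$ and $A=M(\log M)^5$. Since $\lambda\ge1$ we have $\chi(t)\le\log M$, so $t$ is at distance at least $1/\log M$ from $1$ and from $2$. On the ring $\bigl||z|-t\bigr|\le\eta$ we therefore have $E\le2M$, and the first and second derivatives of $E$ are $O(M\log^4M)$. It follows that $\rho\le A$, that $\psi(p)\le M^{1+o(1)}$ by \eqref{eq:dual}, and that
\begin{equation}\label{eq:E}
E(z_0+h)\le M+\Re(\xi_0h)+A|h|^2\qquad(|h|\le\eta).
\end{equation}

\medskip
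\emph{Step 2. Estimates for $g$.} Let $Y=\conv(\cD(0,cn)\cup\{p\})$, with $c$ as in \eqref{eq:psi}. For $1\le t'\le2$ consider the convex domain $\Omega_{t'}=Y+\Delta(0,t')$. If $x\in Y$ and $|z|<t'$, the hyperbolic distance $\varrho$ (curvature $-1$) from $0$ to $x+z$ in $\Omega_{t'}$ satisfies
\begin{equation}\label{eq:hyp}
e^{-\varrho}\ge n^{-C}(t'-|z|).
\end{equation}
Indeed, for $0\le\theta\le1$ the point $\theta x$ is at distance at least $1+(1-\theta)cn$ from the boundary, so $[0,x]$ has hyperbolic length $O(\log n)$. From $x$ we reach $x+z$ inside the disc $\Delta(x,t')$. We shall use two standard facts about points at hyperbolic distance $\varrho$ in a simply connected domain. The values of a positive harmonic function at them differ by a factor of at most $e^\varrho$, and the Green function of the pair is at least $e^{-\varrho}$.

By \eqref{eq:psi} and convexity, $\psi\le\psi(p)+Cn$ on $Y$. So \eqref{eq:touch} and the maximum principle give
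\[
u<u(w_0)+Cn\ \text{ on }\Omega_t,\qquad u<M^{1+o(1)}\ \text{ on }\Omega_{t+\eta}.
\]
The second bound and \eqref{eq:hyp} yield $|u|\le M^{1+o(1)}$ on $\Omega_{t+3\eta/4}$. Hence
\begin{equation}\label{eq:der}
|g'|+|g''|+|g'''|\le M^{1+o(1)}\qquad\text{on }\Omega_{t+\eta/2}.
\end{equation}
Next, $u(w_0)-u$ is non-negative on $\cD(p,t)$ and vanishes at the boundary point $w_0$. Harnack's inequality along the radius to $w_0$ gives $u(w_0)-u(p)\le2t\rho\le4\rho$. So the positive harmonic function $u(w_0)+Cn-u$ on $\Omega_t$ is at most $4\rho+Cn$ at $p$, while it is at least $M/2$ at $0$. By \eqref{eq:hyp} and $\rho\le A$ we conclude that
\begin{equation}\label{eq:rho}
\rho=M^{1+o(1)} .
\end{equation}

\medskip
\emph{Step 3. Renormalization.} Define
\begin{align*}
\varphi(v)&=g(w_0+v)-g(w_0)-\xi_0v, & F(v)&=P(w_0+v)e^{\varphi(v)},\\
\gamma(\zeta)&=nW(\xi_0+\zeta)-nW(\xi_0)-\Re(p\zeta), & S(\zeta)&=\Phi(\xi_0+\zeta)^ne^{-nW(\xi_0)-p\zeta}.
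\end{align*}
Let $\beta=\gamma^*$ and $\kappa=g''(w_0)$. By \eqref{eq:dual},
\[
\beta(v)=\psi(p+v)-\psi(p)-\Re(\xi_0v).
\]
Both $\gamma$ and $\beta$ are convex, non-negative and zero at the origin, and $\beta(v)=+\infty$ unless $|v|\le Cn$. Below only points $v$ with $\beta(v)<\infty$ matter, so the factor $P$ will always be bounded by $M^{o(1)}$. By \eqref{eq:der},
\begin{equation}\label{eq:taylor}
\varphi(v)=\tfrac12\kappa v^2+O(M^{1+o(1)}|v|^3),\qquad\varphi'(v)=\kappa v+O(M^{1+o(1)}|v|^2)
\end{equation}
for $|v|<\eta/2$. Inequalities \eqref{eq:touch} and \eqref{eq:E} become
\begin{equation}\label{eq:key}
\Re\varphi(v+h)\le\beta(v)+A|h|^2\qquad(v\in\C,\ |h|\le\eta).
\end{equation}

By \eqref{eq:rho} and the regularity of $W$, there is $\Gamma=M^{-1+o(1)}$ with $\gamma(\zeta)\le\Gamma|\zeta|^2$ for $|\zeta|\le\rho/2$. Enlarging $\Gamma$ by a factor $M^{o(1)}$, we may assume that $|v|\le\Gamma\rho$ whenever $\beta(v)<\infty$. Testing the supremum that defines $\beta(v)$ at $\zeta=\bar v/(2\Gamma)$ gives
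\begin{equation}\label{eq:beta}
\beta(v)\ge|v|^2/(4\Gamma)=M^{1-o(1)}|v|^2 .
\end{equation}
Choose $\theta=M^{-o(1)}$ in $(0,1)$ so that $16A\Gamma\theta\le1$, and so that $\theta|v|\le\eta/2$ whenever $\beta(v)<\infty$. Apply \eqref{eq:key} to the pair $((1-\theta)v,\,h+\theta v)$. Since $\beta((1-\theta)v)\le\beta(v)-\theta|v|^2/(4\Gamma)$, we get
\begin{equation}\label{eq:gain}
\Re\varphi(v+h)\le\beta(v)-M^{1-o(1)}|v|^2+2A|h|^2\qquad(v\in\C,\ |h|\le\eta/2).
\end{equation}

Put $r=M^{-\delta}$. We have $Cnx^{1-\delta}\le rx+M^{1-\delta+o(1)}$ for all $x\ge0$. So \eqref{eq:reg} gives a point $\zeta_1$ with $|\zeta_1|\le1$ such that
\begin{equation}\label{eq:S}
\log|S(\zeta_1)|\ge-M^{1-\delta+o(1)},\qquad\log|S(\zeta)|\le\gamma(\zeta)+r|\zeta|+M^{1-\delta+o(1)}\quad(\zeta\in\C).
\end{equation}
Lemma~\ref{L:op} applies to $\gamma$ with $\Lambda=Cn$. Finally, $f(w_0+v)=e^{g(w_0)+\xi_0v}F(v)$, so
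\[
T^nf(z_0+h)=e^{g(w_0)+\xi_0(h-p)+nW(\xi_0)}\,S(D)F(h).
\]
By \eqref{eq:dual} the exponential factor has modulus $e^{M+\Re(\xi_0h)}$. Our assumption on $T^nf$ therefore gives, for each fixed $\epsilon>0$,
\begin{equation}\label{eq:small}
|S(D)F(h)|\le e^{-M/2}\qquad(|h|\le M^{-\epsilon}).
\end{equation}

We know that $|\kappa|\le M^{1+o(1)}$. After passing to a subsequence, we are in the situation of Step 4 or of Step 5.

\medskip
\emph{Step 4. The case $|\kappa|\le M^{1-4\epsilon}$ for a fixed $\epsilon\in(0,\delta/12]$.} We show that an operator of finite order almost annihilates $f$ near $w_0$, and then carry this information to the origin. Let
\[
R=M^{1-6\epsilon},\qquad d=\lceil M^{1-11\epsilon}\rceil .
\]
By \eqref{eq:S} there is $X=M^{1-12\epsilon+o(1)}$, at least as large as the error terms there, such that $|S(\zeta_1)|\ge e^{-X}$ and $|S|\le e^X$ on $\cD(\zeta_1,3R)$. Let $\lambda_1,\dots,\lambda_N$ be the zeros of $S$ in $\cD(\zeta_1,2R)$, repeated according to multiplicity. Jensen's formula gives $N\le CX=o(d)$. Put
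\[
Q(\zeta)=\prod_{j=1}^N\frac{\zeta-\lambda_j}R .
\]
The function $S/Q$ is bounded by $e^X$ on $\cD(\zeta_1,3R)$, has no zeros in $\cD(\zeta_1,2R)$, and has modulus at least $2^{-N}e^{-X}$ at $\zeta_1$. By Harnack's inequality, $|Q/S|\le e^{CX}$ on $\cD(\zeta_1,R)$. So the Taylor polynomial of $Q/S$ at $\zeta_1$ of order $d-1$ has the form
\[
\Psi(\zeta)=\sum_{j<d}c_j\Bigl(\frac{\zeta-\zeta_1}R\Bigr)^j,\qquad|c_j|\le e^{CX}.
\]
Define the entire function $\Theta$ by
\begin{equation}\label{eq:div}
Q(\zeta)=\Psi(\zeta)S(\zeta)+\Theta(\zeta)\Bigl(\frac{\zeta-\zeta_1}R\Bigr)^d .
\end{equation}
For $|\zeta-\zeta_1|\ge R$ we have $|\Theta(\zeta)|\le3^N+de^{CX}|S(\zeta)|$. By \eqref{eq:S}, the maximum principle and $\gamma\ge0$,
\begin{equation}\label{eq:Theta}
|\Theta(\zeta)|\le e^{CX}e^{\gamma(\zeta)+r|\zeta|}\qquad(\zeta\in\C).
\end{equation}

Let $F_d=R^{-d}(D-\zeta_1)^dF$. We claim that
\begin{equation}\label{eq:Fd}
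|F_d(v+h)|\le10^{-d}e^{\beta(v)+o(d)}\qquad(v\in\C,\ |h|\le3r).
\end{equation}
For $0<s\le1$, Cauchy's estimate gives
\[
|F_d(x)|\le e\,d!\,(Rs)^{-d}\max_{|y-x|=s}|F(y)|.
\]
Suppose first that $|v|\le M^{-4\epsilon}$, and take $s=10d/R=O(M^{-5\epsilon})$. By \eqref{eq:taylor}, $|\varphi'|\le M^{1-8\epsilon+o(1)}$ on $\cD(v,s+3r)$. So on that disc
\[
\Re\varphi\le\Re\varphi(v)+M^{1-13\epsilon+o(1)}\le\beta(v)+o(d),
\]
where we used \eqref{eq:key}. As $d!\le d^d$, we obtain \eqref{eq:Fd}. If $|v|>M^{-4\epsilon}$, take $s=r$. Then \eqref{eq:gain} gives
\[
|F_d(v+h)|\le M^{2d}\exp\bigl(\beta(v)-M^{1-8\epsilon-o(1)}\bigr),
\]
which is stronger than \eqref{eq:Fd}. This proves the claim.

Let $|h|\le r$. By \eqref{eq:Theta}, \eqref{eq:Fd} and Lemma~\ref{L:op}, we have $|\Theta(D)F_d(h)|\le10^{-d}e^{o(d)}$. By \eqref{eq:small} and Cauchy's estimate with radius $r$, we have $|\Psi(D)S(D)F(h)|\le M^{Cd}e^{-M/2}$. So \eqref{eq:div} gives $|Q(D)F(h)|\le e^{-2d}$. Now consider the entire function
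\[
V=e^{-g}\,Q(D-\xi_0)f .
\]
It satisfies $V(w_0+h)=e^{-\varphi(h)}Q(D)F(h)$, and $\varphi(h)=o(d)$ for $|h|\le r$. Thus
\begin{equation}\label{eq:V1}
|V|\le e^{-d}\qquad\text{on }\cD(w_0,r).
\end{equation}

The zeros $\mu_j=\xi_0+\lambda_j$ of the polynomial $Q(\cdot-\xi_0)$ satisfy $R\le\rho/2\le|\mu_j|\le2\rho$. In particular the moduli of its coefficients add up to at most $M^N$. On $\Omega:=\Omega_{t+\eta/4}$, \eqref{eq:der} and Cauchy's estimate with radius $M^{-2}$ give $|e^{-g}f^{(j)}|\le M^{3N+1}$ for $j\le N$. Hence
\begin{equation}\label{eq:V2}
|V|\le M^{4N+1}\qquad\text{on }\Omega .
\end{equation}
Let $\mathcal G$ be the Green function of $\Omega$ with pole at $w_0$. On the circle $|z-w_0|=r$ we have $\mathcal G\le\log(Cn/r)\le\log M$, and $\mathcal G(0)\ge M^{-o(1)}$ by \eqref{eq:hyp}. From \eqref{eq:V1}, \eqref{eq:V2} and the maximum principle on $\Omega\setminus\cD(w_0,r)$,
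\[
\log|V(0)|\le(4N+1)\log M-\frac{d\,\mathcal G(0)}{\log M}\le M^{1-12\epsilon+o(1)}-M^{1-11\epsilon-o(1)} .
\]
So $V(0)\to0$.

On the other hand, $Q(\xi-\xi_0)=Q(-\xi_0)\prod_j(1-\xi/\mu_j)$ with $|Q(-\xi_0)|\ge1$. The coefficient of $\xi^k$ in the product has modulus at most $(2N/\rho)^k/k!$, while $|f^{(k)}(0)|\le k!\,\|f\|_1$. As $N/\rho\to0$, we get
\[
|V(0)|\ge|e^{-g(0)}|\,|f(0)+o(1)|\longrightarrow|P(0)|\ne0,
\]
a contradiction.

\medskip
\emph{Step 5. The case $|\kappa|=M^{1+o(1)}$.} We average translates of $F$ along a short segment so as to produce an approximate eigenfunction of $S(D)$. Let $\epsilon=\delta/12$ and $q(v)=\frac12\Re(\kappa v^2)$. We first find $\nu\in\C$ with $|\nu|=1$ such that
\begin{equation}\label{eq:nu}
q(\nu)\le-M^{1-o(1)},\qquad q(v+\tau\nu)\le\beta(v)-M^{1-o(1)}|v|^2\quad(|v|\le M^{-\epsilon},\ \tau\in\R).
\end{equation}

Let $\gamma_2\ge0$ be the quadratic Taylor polynomial of $\gamma$ at $0$. The real quadratic form
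\[
\widetilde\gamma(\zeta)=\gamma_2(\zeta)+|\zeta|^2/(4A)
\]
has both eigenvalues of size $M^{-1+o(1)}$. So $\zeta\mapsto x=\nabla\widetilde\gamma(\zeta)$ is a real linear bijection with $|\zeta|=M^{1+o(1)}|x|$. Define a positive definite form $b$ by $b(x)=\widetilde\gamma(\zeta)$. Then $b(x)=M^{1+o(1)}|x|^2$ and $\Re(x\zeta)=2b(x)$.

Keep $n$ and $\zeta$ fixed for a moment, and let $y\to0^+$. Apply \eqref{eq:key} with $v=\nabla\gamma(y\zeta)$ and $h=y\bar\zeta/(2A)$. Here
\[
v+h=yx+o(y),\qquad\beta(v)=\Re(vy\zeta)-\gamma(y\zeta)=y^2\gamma_2(\zeta)+o(y^2).
\]
Dividing by $y^2$ gives $q(x)\le b(x)$, for every $x\in\C$. If moreover $|x|\le M^{-\epsilon}$, then $|\zeta|\le M^{1-\epsilon+o(1)}$, and the bound on the third derivatives of $W$ gives
\begin{equation}\label{eq:b}
\beta(x)\ge\Re(x\zeta)-\gamma(\zeta)\ge b(x)+\frac{|\zeta|^2}{4A}-M^{-2+o(1)}|\zeta|^3\ge b(x)+M^{1-o(1)}|x|^2 .
\end{equation}
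Diagonalize $q$ and $b$ simultaneously in a real basis $\nu',\nu$, where the unit vector $\nu$ minimizes $q/b$. The minimum of $q$ on the unit circle is $-|\kappa|/2$, so $q(\nu)\le-M^{1-o(1)}$. For $v=y'\nu'+y\nu$ and real $\tau$ we have
\[
q(v+\tau\nu)\le q(y'\nu')\le b(y'\nu')\le b(v).
\]
Together with \eqref{eq:b} this proves \eqref{eq:nu}.

Now let $s=M^{-3\epsilon}$ and define the entire functions
\[
J(x)=\int_{-s}^sF(x+\tau\nu)e^{-\zeta_1\tau\nu}\,d\tau,\qquad G(x)=J(x)-J(0)e^{\zeta_1x}.
\]
Put $a=-\kappa\nu^2/2$, so that both $|a|$ and $\Re a$ are $M^{1+o(1)}$. For $|\tau|\le M^{-2/5}$ the integrand of $J(0)$ is $P(w_0)e^{-a\tau^2}(1+O(M^{-1/6}))$, by \eqref{eq:taylor}. On the rest of $[-s,s]$ its modulus is at most $\exp(-M^{1/5-o(1)})$. Hence $J(0)=(1+o(1))P(w_0)\sqrt{\pi/a}$, and so
\begin{equation}\label{eq:J0}
|J(0)|=M^{-1/2+o(1)} .
\end{equation}
We claim that
\begin{equation}\label{eq:G}
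|G(v+h)|\le\exp\bigl(\beta(v)-M^{1-9\epsilon}\bigr)\qquad(v\in\C,\ |h|\le2r).
\end{equation}

Suppose first that $|v|\le M^{-4\epsilon}$, and write $x=v+h$. By Cauchy's theorem,
\[
G(x)=\frac{e^{\zeta_1x}}\nu\Bigl(\int_{s\nu}^{s\nu+x}-\int_{-s\nu}^{-s\nu+x}\Bigr)F(y)e^{-\zeta_1y}\,dy .
\]
On both segments
\[
\Re\varphi\le s^2q(\nu)+M^{1+o(1)}(s|x|+s^3)\le-M^{1-6\epsilon-o(1)},
\]
and \eqref{eq:G} follows.

If $|v|>M^{-4\epsilon}$, we estimate the two terms of $G$ separately. By \eqref{eq:beta} and \eqref{eq:J0},
\[
|J(0)e^{\zeta_1(v+h)}|\le e^{Cn}\le\exp\bigl(\beta(v)-M^{1-8\epsilon-o(1)}\bigr).
\]
Let $|\tau|\le s$. When $M^{-4\epsilon}<|v|\le M^{-\epsilon}$, \eqref{eq:taylor} and \eqref{eq:nu} give
\[
\Re\varphi(v+h+\tau\nu)\le q(v+\tau\nu)+M^{1+o(1)}(|v|^3+s^3+r)\le\beta(v)-M^{1-8\epsilon-o(1)} .
\]
When $|v|>M^{-\epsilon}$, \eqref{eq:gain} gives
\[
\Re\varphi(v+h+\tau\nu)\le\beta(v)-M^{1-2\epsilon-o(1)}+M^{1-6\epsilon+o(1)} .
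\]
These inequalities bound $J(v+h)$ and complete the proof of \eqref{eq:G}.

By \eqref{eq:S}, \eqref{eq:G} and Lemma~\ref{L:op}, we have $|S(D)G(0)|\le\exp(-\frac12M^{1-9\epsilon})$. Since $S(D)$ commutes with translations, \eqref{eq:small} gives $|S(D)J(0)|\le e^{-M/2}$. But
\[
S(D)J(0)-S(D)G(0)=J(0)S(\zeta_1),
\]
and the right side has modulus at least $\exp(-M^{1-12\epsilon+o(1)})$ by \eqref{eq:S} and \eqref{eq:J0}. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:neg}]
Let $T=\Phi(D)$, and suppose that $f_0\in HC(T)$ takes a value $a$ only finitely often. Then $f_0=a+Pe^g$ with a polynomial $P\ne0$. Translates of $f_0$ are hypercyclic too, so we may assume that $P(0)\ne0$. By Lemma~\ref{L:poly}, $g$ is transcendental. For infinitely many $n$ we have $\|T^nf_0\|_2\le1$, and hence $\|T^n(Pe^g)\|_2\le1+|a|\,|\Phi(0)|^n$. This contradicts Proposition~\ref{P:core}.
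\end{proof}

\subsection{Symbols with a prescribed diagram}

We begin with a family in which the threshold of Theorem~\ref{T:main} can be seen explicitly.

\begin{example}\label{E:squares}
The operator
\[
T_af(z)=\sum_{k\ge1}\frac{f^{(k^2)}(z+a)}{(k^2)!}
\]
supports a hypercyclic group if $|a|\ge1$. If $|a|<1$, all its hypercyclic functions take every value infinitely often. For every $a$ it supports a hypercyclic algebra by \cite[Theorem~1.1]{Ba}, since its symbol vanishes at the origin.

To verify the first two statements, let $\Phi_0(\xi)=\sum_{k\ge1}\xi^{k^2}/(k^2)!$. Clearly $|\Phi_0(\xi)|\le e^{|\xi|}$. On the circle $|\xi|=k^2$, let $t_j$ be the ratio of the moduli of the terms of index $k+j$ and $k$. By Stirling's formula $t_j\to e^{-2j^2}$ as $k\to\infty$. The logarithmic concavity of $l\mapsto|\xi|^l/l!$ gives $t_{\pm j}\le t_{\pm1}^{\,j/2}$ for $j\ge1$. Hence
\[
\sum_{j\ne0}t_j\longrightarrow2\sum_{j\ge1}e^{-2j^2}<\tfrac12,
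\]
and so $|\Phi_0(\xi)|\ge c|\xi|^{-1/2}e^{|\xi|}$ on these circles for large $k$.

Any large $\xi$ is within $2|\xi|^{1/2}$ of such a circle. Thus the function $\zeta\mapsto\Phi_0(\zeta)e^{-\zeta\bar\xi/|\xi|}$ has maximum modulus at least $1/|\xi|$ on $\cD(\xi,2|\xi|^{1/2})$. It is bounded by a constant on $\cD(\xi,4|\xi|^{1/2})$. By the three circles theorem, its maximum modulus on $\cD(\xi,1)$ is at least $\exp(-C\log^2|\xi|)$. Therefore the symbol $e^{a\xi}\Phi_0(\xi)$ of $T_a$ has diagram $\cD(a,1)$ and satisfies \eqref{eq:reg} with
\[
W(\xi)=(1+|\xi|^2)^{1/2}+\Re(a\xi).
\]
This is a regular weight when $|a|<1$. Now apply Theorems~\ref{T:pos} and \ref{T:neg}.
\end{example}

For a general diagram we use Yulmukhametov's approximation theorem \cite{Yu} in the following form. \emph{If $W$ is a subharmonic function of finite order on $\C$, there is an entire function $\Phi$ such that $\log|\Phi(\xi)|=W(\xi)+O(\log|\xi|)$ as $\xi\to\infty$ outside a union of discs whose radii have a finite sum.}

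\begin{proposition}\label{P:exist}
Let $K$ be compact and convex with $0\in\inte K$. Then some $\Phi$ with $K_\Phi=K$ satisfies the hypothesis of Theorem~\ref{T:neg}.
\end{proposition}

\begin{proof}
We first construct a regular weight $W$ with $W=H_K+o(|\xi|)$. The function $H_K$ is positive off the origin. Average it over small rotations against a smooth kernel, and multiply by constants slightly less than $1$. This produces convex, positively homogeneous functions $H_j$, smooth off the origin, such that
\[
0=H_0<H_1<H_2<\cdots\quad\text{on }\C\setminus\{0\}
\]
and $H_j\to H_K$ uniformly on the unit circle.

Fix a smooth convex function $\vartheta$ on $\R$ with $\vartheta(x)=0$ for $x\le-1$ and $\vartheta(x)=x$ for $x\ge1$. The function $(x,y)\mapsto x+\vartheta(y-x)$ is convex and non-decreasing in each variable, so
\[
W_j=H_j+\vartheta(H_{j+1}-H_j-2)
\]
is convex. It equals $H_j$ near $0$ and $H_{j+1}-2$ near $\infty$. So its derivatives of order $k=2,3$ are bounded by $C_j|\xi|^{1-k}$, for some constant $C_j$. The same bound holds for $cW_j(\xi/c)$, for every $c>0$.

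Let $R_0=0$. Given $R_j$, choose $c_j>0$ with $H_{j+1}-H_j<c_j$ for $|\xi|\le R_j$. Then choose $R_{j+1}>\max(R_j+1,e^{C_{j+1}})$ with $H_{j+1}-H_j>3c_j$ for $|\xi|\ge R_{j+1}$. Set
\[
W=\sum_{j\ge0}c_j\,\vartheta\Bigl(\frac{H_{j+1}-H_j}{c_j}-2\Bigr).
\]
The sum is locally finite and smooth. Near the ring $R_j\le|\xi|\le R_{j+1}$ it differs from $c_jW_j(\xi/c_j)$ by a constant. So $W$ is convex, and its derivatives of order $k=2,3$ are $O(|\xi|^{1-k}\log|\xi|)$. Moreover
\[
H_j-2\sum_{i<j}c_i\le W\le H_K\qquad(j\ge1).
\]
Thus $W=H_K+o(|\xi|)$. In particular $W$ tends to $+\infty$ and, being convex, has bounded gradient. So $W$ is a regular weight.

Apply Yulmukhametov's theorem to $W$. For large $\xi$ there are circles centred at $\xi$, one of radius in $(0,1)$ and one of radius in $(1,2)$, that miss the exceptional discs. Since $W$ is Lipschitz, the first circle gives the lower bound in \eqref{eq:reg}, with error $O(\log|\xi|)$. The second gives the upper bound, by the maximum principle. Finally, \eqref{eq:reg} and $W=H_K+o(|\xi|)$ show that $K_\Phi=K$.
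\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:pos} gives (a)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is clear. If (a) fails, take $\Phi$ from Proposition~\ref{P:exist}. It is not a multiple of an exponential, because $K$ is not a single point. By Theorem~\ref{T:neg}, $\Phi(D)$ has no zero-free hypercyclic function, so (b) fails.
\end{proof}

\begin{remark}\label{R:generic}
When $0\in\inte K$ both behaviours occur, so some regularity is needed in Theorem~\ref{T:neg}. The Borel transform identifies the symbols whose diagram lies in $K$ with the Fr\'echet space of holomorphic functions on $\C\setminus K$ that vanish at infinity. The generic element of this space cannot be continued across any boundary point, so the generic symbol has $K_\Phi=K$.

Given non-empty open sets $U,V\subset H(\C)$, consider the symbols for which $\Phi(D)^ne^g\in V$ for some $g\in U$ and $n\in\N$. They form an open set. By Section~\ref{S:pos} this set contains the non-constant polynomials, which are dense by Runge's theorem. Let $U$ and $V$ run through a countable base. Baire's theorem and the proof of Lemma~\ref{L:red} then show that the generic symbol yields an operator with a hypercyclic group.
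\end{remark}

Our results do not cover difference operators whose shifts surround the origin, since the support function of a polygon is too far from smooth for \eqref{eq:reg}. We end with this case.

\begin{question}
Which operators $f\mapsto\sum_{j=1}^kc_jf(\cdot+a_j)$, with all $c_j\neq0$ and with the origin interior to $\conv\{a_1,\dots,a_k\}$, support a hypercyclic group? What happens for the discrete Laplacians of the square and the triangular lattices?
\end{question}

\end{document}
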